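\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.\ }}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\ha}{\tfrac12}
\newcommand{\CT}{\operatorname{CT}}

\title{A Short Proof of H\"ohn's Bound for\\
Self-Dual Vertex Operator Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of H\"ohn's theorem that a self-dual vertex operator
superalgebra of central charge $c$ has minimal weight
$\mu\leq\left[\frac{c}{24}\right]+1$, except for $c=23\ha$, where
$\mu\leq 3/2$. The proof compares one linear relation between the graded
dimensions with a trivial bound for the number of Virasoro descendants. It
treats all central charges at once and needs no asymptotic estimates, tables
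or machine computations. The same argument gives H\"ohn's bound for the
minimal superconformal weight in the $N=1$ supersymmetric case.
\end{abstract}

\section{Introduction}

The minimal weight $\mu$ of a vertex operator superalgebra corresponds to the
minimal distance of a code and to the minimal norm of a lattice. In the
self-dual case, H\"ohn obtained in~\cite{Ho-dr} the estimate
$\mu\leq\ha\left[\frac c8\right]+\ha$. In~\cite{Ho-large} he sharpened it to
$$\mu\leq\left[\frac{c}{24}\right]+1\qquad\hbox{for $c\neq 23\ha$}$$
by the shadow method, which Rains~\cite{Ra-shadow} had used for codes and Rains
and Sloane~\cite{RaSl} for lattices.

The proof in~\cite{Ho-large}, the only one known to us, has three parts. The
case of vertex operator algebras is quoted from~\cite{Ho-dr}. Central charges
below $32$ are settled by inspecting explicit characters. For $c\geq 32$, two
B\"urmann--Lagrange expansions reduce the claim to the positivity of a series
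built from the Virasoro vacuum character and its derivative. For this, Hagis'
asymptotic formula~\cite{Hagis} for partitions into odd and unequal parts is
combined with a check of $3000$ coefficients; the point from which the
asymptotic argument applies is not computed.

In Section~\ref{main}, we replace all three parts by one argument. The constant
term of a product of two $q$-series gives a lower bound for the dimension of the
degree $\left[\frac{c}{24}\right]+1$ subspace in terms of the subspaces of
smaller degree, and the descendants of the vacuum are too few to meet it. In
Section~\ref{super}, the same few lines give the bound of~\cite{Ho-large} for the
minimal superconformal weight.

\medskip

We now fix the notation and state what will be assumed. As in~\cite{Ho-large}, a
self-dual vertex operator superalgebra
$V=\bigoplus_{n\in\frac12\Z_{\geq0}}V_n$ is understood to be rational,
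$C_2$-cofinite and unitary, with $V_0=\C{\bf 1}$ and central charge
$c\in\ha\Z_{>0}$. Its odd part may be zero. For the Virasoro algebra, $V$ is a
direct sum of highest weight modules. The summand $V_\omega$ generated by the
vacuum is spanned by the vectors
\begin{equation}\label{span}
L_{-n_1}\cdots L_{-n_k}{\bf 1}\qquad\hbox{with integers $n_i\geq 2$.}
\end{equation}
The {\it minimal weight\/} $\mu(V)$ is the least highest weight among the other
summands, or $\infty$ if there are none. Thus $\mu(V)>m$ says that $V$ and
$V_\omega$ agree in all degrees $n\leq m$.

The {\it shadow\/} $V'$ is the sum of those irreducible modules of the even part
of $V$ which do not occur in $V$; if the odd part is zero, one puts $V'=V$. The
{\it character\/} of $W=V$ or $V'$ is $\chi_W=\sum_n\dim W_n\,q^{n-c/24}$. Let
$$f=q^{-1/48}\prod_{n=0}^\infty(1+q^{n+1/2}),\qquad
  g=\sqrt2\,q^{1/24}\prod_{n=1}^\infty(1+q^n).$$
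The only result on vertex operator superalgebras which we quote is the analogue
of Gleason's theorem, which is also the starting point of~\cite{Ho-large}
(see~\cite{Ho-dr}, Thm.~2.2.3, and~\cite{Ho-shadow}, eq.~(4)): There is a
polynomial $P(x,y)=\sum_{i=0}^{[c/8]}A_i\,x^{2c-16i}y^i$ such that
$\chi_V=P(f,\sqrt[3]{j})$ and $\chi_{V'}=\alpha\,P(g,\sqrt[3]{j})$, where $j$ is
the elliptic modular function and $\alpha$ is $1$ or $1/\sqrt2$. By Weber's
identities $\sqrt[3]{j}=f^{16}(1-16f^{-24})=g^{16}(1+16g^{-24})$
(see~\cite{Cox}, \S12), this takes the form
\begin{equation}\label{char}
\chi_V=\sum_{r\geq0}a_r\,f^{2c-24r},\qquad
\chi_{V'}=\alpha\sum_{r\geq0}(-1)^r a_r\,g^{2c-24r},
\end{equation}
where $a_r=0$ for $r>c/8$.

\section{The minimal weight}\label{main}

\begin{theorem}[\cite{Ho-large}, Thm.~1]\label{bound}
Let $V$ be a self-dual vertex operator superalgebra of central charge $c$. If
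$c\neq 23\ha$, then
$$\mu(V)\leq\left[\frac{c}{24}\right]+1.$$
If $c=23\ha$, then $\mu(V)\leq 3/2$.
\end{theorem}

\pf To begin with, let $m\in\ha\Z$ be any number larger than $c/24$, so that
$l=48m-2c$ is a positive integer. For $h\in\ha\Z_{\geq0}$, define $d_h$ and
$w_h$ by
\begin{equation}\label{weights}
f^l=\sum_h d_h\,q^{h-l/48},\qquad w_h=\frac{48h-l}{l}\,d_h .
\end{equation}
We claim that
\begin{equation}\label{relation}
\dim V_m=a_{2m}+\sum_{0<h\leq m}w_h\dim V_{m-h},
\end{equation}
and that $a_{2m}\geq0$ if $m$ is an integer.

We work with formal Laurent series in $q^{1/48}$, and write $\CT$ for the
constant term and $D$ for $q\frac{d}{dq}$. For $u=f$ or $u=g$ one has
$$u^{2c-24r}\,D(u^l)=l\,u^{24(2m-r)-1}\,Du.$$
If $r\neq 2m$, this is a multiple of $D(u^{24(2m-r)})$ and has constant term
zero. If $r=2m$, it is $l\,Du/u$, whose constant term is $l$ times the leading
exponent of $u$. Hence (\ref{char}) gives
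$$\CT\bigl(\chi_V\,D(f^l)\bigr)=-\frac{l}{48}\,a_{2m},\qquad
  \CT\bigl(\chi_{V'}\,D(g^l)\bigr)=(-1)^{2m}\,\frac{\alpha\, l}{24}\,a_{2m}.$$
Since $D(f^l)=\frac{l}{48}\sum_h w_h\,q^{h-l/48}$ and
$\frac{c}{24}+\frac{l}{48}=m$, the first equation reads
$\sum_{h\geq0}w_h\dim V_{m-h}=-a_{2m}$. This is~(\ref{relation}), because
$w_0=-1$. In the second equation, both $\chi_{V'}$ and $D(g^l)$ have nonnegative
coefficients, as $g^l$ has positive coefficients and positive exponents. Thus
$a_{2m}\geq 0$ for integral $m$, and the claim is proven.

\medskip

Now take $m=\left[\frac{c}{24}\right]+1$, so that $1\leq l\leq 48$, and suppose
that $\mu(V)>m$. By~(\ref{span}), we have $V_{m-1/2}=0$ and
$V_m=\sum_{n=2}^{m}L_{-n}V_{m-n}$. In particular, $\dim V_m$ is at most
$$s=\sum_{3/2\leq h\leq m}\dim V_{m-h}.$$
By Lemma~\ref{estimate} below, $w_1\geq0$ and $w_h\geq24$ for $h\geq3/2$.
Therefore (\ref{relation}) yields
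$$s\ \geq\ \dim V_m\ \geq\ w_1\dim V_{m-1}+24\,s .$$
This forces $s=0$ and $w_1\dim V_{m-1}=0$. As $V_0\neq0$, the first equation
gives $m=1$, and then the second gives $w_1=0$. But for $m=1$ we have $l=48-2c$,
so $w_1=c\,(47-2c)$ by the lemma. Hence $c=23\ha$.

Finally, let $c=23\ha$ and $\mu(V)>1$, so that $V_{1/2}=V_1=0$. We
use~(\ref{relation}) with $m=3/2$ and $l=25$. Since $3>c/8$, we have $a_3=0$, and
so
\begin{equation}\label{baby}
\dim V_{3/2}=w_{3/2}=\frac{47}{25}\left(\binom{25}{3}+25\right)=4371.
\end{equation}
As $V_\omega$ is zero in degree $3/2$, it follows that $\mu(V)=3/2$. \eop

\noindent{\bf Remark:} The idea of reading off the single coefficient $a_{2m}$
from both the character and the shadow character is that
of~\cite{Ra-shadow,RaSl,Ho-large}. The use of the vanishing constant term of a
derivative goes back to Siegel~\cite{Siegel}. It amounts to the residue form of
the B\"urmann--Lagrange theorem, from which Rains~\cite{Ra-asymp}, Section~3,
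derives linear relations like~(\ref{relation}) for codes and lattices. For $m=1$
and $V_{1/2}=0$, one recovers the inequality $\dim V_1\geq c\,(47-2c)$
of~\cite{Ho-shadow}, Thm.~2, modelled on a result of Elkies~\cite{Elkies}.

The simplification comes from differentiating $f^l$ alone, which makes the sign
of each term of~(\ref{relation}) visible, and from comparing the result with
$\dim V_m\leq s$. The character of $V_\omega$ then never enters, and the
following observation takes the place of the analytic Lemma~2
of~\cite{Ho-large}.

\begin{lemma}\label{estimate}
For an integer $l$ with $1\leq l\leq48$, the numbers defined
in~{\rm(\ref{weights})} satisfy
$$w_{1/2}=24-l,\qquad w_1=\ha(48-l)(l-1)\geq0,\qquad
  w_h\geq24\quad\hbox{for $h\geq3/2$.}$$
\end{lemma}

\pf The number $d_h$ is the coefficient of $q^h$ in $F^l$, where
$F=\prod_{n\geq0}(1+q^{n+1/2})$. Thus $d_{1/2}=l$ and $d_1=\binom l2$, which
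gives the two formulas. For $h\geq3/2$, the power $q^h$ occurs in $F$: directly
if $h\notin\Z$, and as $q^{1/2}\cdot q^{h-1/2}$ if $h\in\Z$. It can be taken from
any of the $l$ factors of $F^l$, so $d_h\geq l$ and $w_h\geq48h-l\geq24$. \eop

As an illustration of~(\ref{relation}), let $c=24$ and $m=2$. Then $l=48$ and
$a_4=0$, and if $V_{1/2}=V_1=V_{3/2}=0$ one finds the familiar value
$\dim V_2=d_2=\binom{48}{4}+48^2=196884$.

\section{The minimal superconformal weight}\label{super}

Suppose now that $V$ is also $N=1$ supersymmetric, i.e., that the $L_n$ and the
modes $G_r$ of a vector in $V_{3/2}$ represent the Neveu--Schwarz superalgebra.
We use the two consequences of unitarity on which Section~3 of~\cite{Ho-large}
is based: $V$ is a direct sum of highest weight modules for this superalgebra,
and all weights of $V'$ are at least $c/24$. Let $U$ be the summand generated by
the vacuum. The {\it minimal superconformal weight\/} $\mu^*(V)$ is the least
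highest weight among the other summands, or $\infty$ if there are none.

\begin{theorem}[\cite{Ho-large}, Thm.~6]
Let $V$ be a self-dual $N=1$ supersymmetric vertex operator superalgebra of
central charge $c$. If $c\neq23\ha$, then
$$\mu^*(V)\leq\frac12\left[\frac{c}{12}\right]+\frac12.$$
If $c=23\ha$, then $\mu^*(V)\leq3/2$.
\end{theorem}

\pf The series $\chi_{V'}$ contains no negative powers of $q$, and $g^{2c-24r}$
has leading exponent $c/12-r$. So the largest $r$ with $a_r\neq0$
in~(\ref{char}) is at most $c/12$. For $m=\ha\left[\frac{c}{12}\right]+\ha$ we
therefore have $a_{2m}=0$. Moreover $1\leq l\leq24$, so that $w_h\geq0$ for all
$h>0$ by Lemma~\ref{estimate}.

Suppose that $\mu^*(V)>m$. The module $U$ is spanned by the monomials in the
$L_{-h}$ and $G_{-h}$ with $h\geq3/2$ applied to ${\bf 1}$, and there is one such
operator for each $h\in\ha\Z$, $h\geq3/2$. With $s$ as before, this and
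(\ref{relation}) give
$$s\ \geq\ \dim V_m\ \geq\ w_{1/2}\dim V_{m-1/2}+w_1\dim V_{m-1}+24\,s .$$
All terms on the right must vanish, so $m\leq1$ and $w_m=0$. For $m=1/2$ one has
$w_{1/2}=2c\neq0$. Thus $m=1$, and $w_1=c\,(47-2c)=0$ gives $c=23\ha$. In this
case $V_{1/2}=V_1=0$, and (\ref{baby}) shows that
$\dim V_{3/2}>1\geq\dim U_{3/2}$. Hence $\mu^*(V)=3/2$. \eop

\end{document}
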